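\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\op}{\mathrm{op}}
\def\T{^\top}

\begin{document}

\begin{center}
{\LARGE Optimal Polynomial-Time Estimation\\[3pt] over Convex Bodies Given by Oracles}
\end{center}
\begin{center}
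Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how close a polynomial-time estimator can come to the minimax risk in the Gaussian sequence model over a well-balanced convex body $K\subset\RR^n$. The estimator has access to the Minkowski gauge of $K$ and to a $\kappa$-approximate quadratic form maximization oracle. If $K$ has type-2 constant at most $T$, our procedure is minimax up to a constant multiple of
\[
\min\bigl\{\kappa T^2,\ \kappa+(\kappa n/\log n)^{1/3},\ \sqrt n\bigr\}.
\]
For all $n$, $\kappa$ and $T\ge\sqrt2$, no algorithm making at most $e^{\sqrt n/16}$ queries achieves a smaller order. The upper bound improves a theorem of Neykov. It needs no symmetry, no smallness of $T$, no independence of the noise coordinates, and no oracles for localizations of $K$. The lower bound shows that the gauge alone does not suffice, even for bodies within a factor $\sqrt2$ of an ellipsoid.

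We also prove Neykov's conjecture that projection estimators are minimax up to a function of the type-2 constant, and show that the optimal function is of order $T^2$.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic problem of high-dimensional statistics is to recover a vector $\mu$ from $Y=\mu+\xi$, given that $\mu$ lies in a known convex set $K\subset\RR^n$. The best possible risk is well understood. It was found for ellipsoids by Pinsker \cite{pinsker}, and for quadratically convex orthosymmetric (QCO) sets by Donoho, Liu and MacGibbon \cite{dlm}. For every bounded convex set it is given by a local entropy equation \cite{ney23}. The general optimal estimator, however, searches over exponentially large packings.

Neykov \cite{ney25} gave a general polynomial-time substitute. He assumes that $K$ is origin-symmetric and well-balanced, that its gauge can be evaluated, and that its type-2 constant $T_2(K)$ is polylogarithmic. He also assumes that quadratic forms can be maximized, within a polylogarithmic factor $\overline\kappa$, over $K$ and over a sequence of localizations $K\cap tB_2$. His main theorem bounds the risk by a constant times $\overline\kappa\,T_2(K)^2$ times the minimax risk. This leaves open which of the assumptions are needed and what the best factor is. In particular, can one estimate near-optimally over \emph{every} type-2 body from its gauge alone?

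\subsection*{Our contribution}

We answer these questions. For $n\geq2$, $\kappa\in[1,\infty]$ and $T\ge1$, put
\begin{equation}\label{eq:ups}
\Upsilon(n,\kappa,T):=\min\Bigl\{\kappa T^2,\ \ \kappa+\Bigl(\frac{\kappa n}{\log n}\Bigr)^{1/3},\ \ \sqrt n\Bigr\}.
\end{equation}
Here $\kappa$ is the approximation factor of a quadratic form maximization (QFM) oracle for $K$ itself, and $\kappa=\infty$ means that there is no such oracle.

Theorem \ref{thm:main} gives a polynomial-time estimator that is minimax up to $O(\Upsilon(n,\kappa,T_2(K)))$. It applies to every well-balanced convex body, symmetric or not, and to every sub-Gaussian noise vector. Theorem \ref{thm:lower} shows unconditionally that \eqref{eq:ups} is optimal for all $T\geq\sqrt2$, including the logarithm. The case $\kappa=\infty$ answers the question above in the negative. With only the gauge, the optimal factor is $\sqrt n$ already for $T=\sqrt2$, and least squares attains it. Under the exponential time hypothesis, a polynomial loss persists when the body is given explicitly (Theorem \ref{thm:eth}).

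Our method also improves the factors for each concrete family treated in \cite{ney25} (Theorem \ref{thm:classes}). In the table, $A\in\RR^{n_A\times n}$ and $T$ is the type-2 constant of the norm $\|\cdot\|$.
\begin{center}
\begin{tabular}{lll}
\hline
Constraint & Factor in \cite{ney25} & This paper\\ \hline
$\|Ax\|\le1$, sign-invariant 2-convex norm & $T_2(K)^4\log n_A$ & $T^2\lesssim\log n_A$\\
$\|Ax\|\le1$, symmetric norm & $T^{12}\log^4(eT)$, square $A$ & $T^4$, any $A$\\
QCO set & $\log^3 n$ & $1$\\ \hline
\end{tabular}
\end{center}
Finally, Theorem \ref{thm:width} proves the conjecture on Kolmogorov widths stated in Remark 2.3 of \cite{ney25}, with the sharp factor $T_2(K)^2$.

The algorithm does not use Carl's inequality or iterated localization. It solves one regularized design problem. The solution is both a linear filter and the covariance of a Gaussian prior that certifies the filter. We then clip the least squares estimator to a ball around the filtered observation.

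\subsection{Related Work}

The closest work is \cite{ney25}. Its width approximations were used for signal detection in \cite{lineykov}. For untransformed symmetric norm balls, \cite{ney26} attains a factor $\log n$ with no type assumption. Bhattiprolu, Lee and Naor \cite{bln} study QFM over type-2 bodies. They relax it to covariance matrices $W$ for which $W^{1/2}g$ has small gauge, and Section \ref{sec:qfm} follows this idea.

Certifying a linear estimator by a Gaussian prior that mostly lives on $K$ goes back to Pinsker. Juditsky and Nemirovski \cite{jn1,jn2} used this method to obtain efficient linear estimators, optimal up to logarithmic factors, over ellitopes and spectratopes. We show that the type-2 inequality is all the method needs. Our design iteration is a regularized form of the Wynn--Fedorov method; see \cite{fedorov,khachiyan}.

Zhang \cite{zhang13,zhang26} combines a projection with least squares for polytopes given by $p$ vertices. In \cite{zhang26} he obtains the factor $(\log p/\log\log p)^{1/3}$ and shows that it is sharp within that family of estimators. The cube root in \eqref{eq:ups} comes from a similar balance. Our Lemmas \ref{lem:contraction} and \ref{lem:notype} are essentially his Lemmas 1 and 5, and we include short proofs in the form we need. The risk of least squares is studied in \cite{chatterjee,pn}, and an ellipsoid on which it loses a factor $\sqrt n$ appears in \cite{zhang13}.

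Hiding a long direction from an oracle algorithm is a classical device for proving that the diameter is hard to approximate \cite{brieden}. In our problem the algorithm also observes a noisy copy of the hidden direction and can use it to choose its queries. The appendix of \cite{ney25} gives a different lower bound, for general symmetric bodies and conditional on a low-degree conjecture.

\subsection{Definitions and Notation}

We write $|\cdot|$ for the Euclidean norm, $B_2$ and $B_1$ for the $\ell_2$ and $\ell_1$ unit balls, and $\Pi_K$ for Euclidean projection. The letters $g,g'$ denote independent standard Gaussian vectors. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants, and $\preceq$ is the positive semidefinite (psd) order.

A convex body is \emph{well-balanced} if $rB_2\subseteq K\subseteq RB_2$ for known $r,R>0$. Its gauge is $\rho_K$. We put $K_s:=\conv(K\cup-K)$, so $K_s=K$ for symmetric $K$. The type-2 constant $T_2(K)$ is the least $T$ such that
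\[
\EE\rho_{K_s}^2\Bigl(\sum_j\epsilon_jx_j\Bigr)\le T^2\sum_j\rho_{K_s}^2(x_j)
\]
for all finite families $(x_j)$, where the $\epsilon_j$ are independent random signs. Conditioning on the moduli of Gaussian coefficients gives
\begin{equation}\label{eq:gtype}
\EE\rho_{K_s}^2(W^{1/2}g)\le T_2(K)^2\qquad\text{for all }W\in\conv\{xx\T:x\in K\}.
\end{equation}

For psd $X$ let $Q_K(X):=\max_{x\in K}x\T Xx$. A \emph{$\kappa$-approximate QFM oracle} returns $x\in K$ with $x\T Xx\ge Q_K(X)/\kappa$. The number $\kappa$ is known.

The Gaussian minimax risk is
\[
\MM(K,\sigma):=\inf_{\hat\mu}\sup_{\mu\in K}\EE|\hat\mu(\mu+\sigma g)-\mu|^2,\qquad \MM(K):=\MM(K,1).
\]
Up to constants it equals the quantity $\eta^{\star2}$ used in \cite{ney25}; see (E1) in the appendix. We use three standard facts for convex $K\ni0$ and $t\geq1$:
\begin{equation}\label{eq:basic}
\MM(tK)\le t^2\MM(K),\qquad \MM(K,t)\le t^2\MM(K),\qquad \MM(K)\gtrsim1\wedge\diam(K)^2 .
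\end{equation}
The first two follow from scaling and monotonicity. The third is the two-point bound, and holds for any convex $K$.

\subsection{Organization}

Section \ref{sec:alg} gives the algorithm and its risk bound, conditionally on a QFM oracle. Section \ref{sec:qfm} treats concrete families. Section \ref{sec:lower} proves the lower bounds, Section \ref{sec:remarks} settles the conjecture on widths, and Section \ref{sec:disc} lists open problems. The external results (E1)--(E7) are stated in the appendix.

\section{Conditional Algorithm}\label{sec:alg}

We observe $Y=\mu+\xi$, where $\mu\in K$, the body $K$ is well-balanced, and
\begin{equation}\label{eq:noise}
\EE e^{\langle u,\xi\rangle}\le e^{\sigma^2|u|^2/2}\qquad\text{for all }u\in\RR^n,
\end{equation}
with $\sigma$ known. The coordinates of $\xi$ may be dependent. Until Theorem \ref{thm:main} we rescale so that $\sigma=1$.

It is convenient to allow oracles that return matrices.

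\begin{definition}
Let $\cW$ be a bounded convex set of psd matrices containing $0$. A \emph{$\cW$-oracle} for $K$ takes a psd matrix $X$ and returns $V\in\cW$ with $\tr(XV)\ge Q_K(X)$.
\end{definition}

A $\kappa$-approximate QFM oracle gives a $\cW_\kappa$-oracle, where
\[
\cW_\kappa:=\kappa\conv\{xx\T:x\in K\},
\]
by returning $\kappa xx\T$. The central quantity is the effective dimension
\[
m(W):=\tr\bigl(W(I+W)^{-1}\bigr).
\]

\medskip\noindent\textbf{Algorithm 1 (regularized design).} Start from $W=0$ and repeat:
\begin{enumerate}
\item Put $H=(I+W)^{-1}$ and $m=m(W)$. Let $V$ be the oracle's answer to $H$.
\item If $\tr(HV)\le4(m+1)$, return $W$.
\item Otherwise replace $W$ by $(1-t)W+tV$, where $t=1/(2m+2)$.
\end{enumerate}

\begin{lemma}\label{lem:design}
Let $w=\sup_{V\in\cW}\|V\|_{\op}$. Algorithm 1 makes at most $1+2n\log(1+w)$ oracle calls. Its output lies in $\cW$ and satisfies
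\begin{equation}\label{eq:ellipsoid}
\mu\T H\mu\le4(m+1)\qquad\text{for all }\mu\in K.
\end{equation}
\end{lemma}

\begin{proof}
The iterates lie in $\cW$ by convexity, and \eqref{eq:ellipsoid} follows from the stopping rule. We track $\log\det(I+W)$, which stays in $[0,n\log(1+w)]$.

Let $a_i\in[0,1]$ be the eigenvalues of $WH$, so that $\sum_ia_i=m$. Replacing $W$ by $(1-t)W$ changes the potential by
\[
\sum_i\log(1-ta_i)\ge-\frac{tm}{1-t}\ge-\frac12 .
\]
Put $H'=(I+(1-t)W)^{-1}\succeq H$. Adding $tV$ then increases the potential by
\[
\log\det(I+tH'^{1/2}VH'^{1/2})\ge\log\bigl(1+t\tr(HV)\bigr)\ge\log3 .
\]
Each update therefore gains at least $\log3-1/2>1/2$.
\end{proof}

By \eqref{eq:ellipsoid}, the linear estimator $(I-H)Y$ has risk $O(m+1)$. We now compare $m$ with the minimax risk in two ways. Both use the following monotonicity property; compare \cite[Lemma 1]{zhang26}.

\begin{lemma}\label{lem:contraction}
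If $K$ is compact and convex and $C$ is a linear map with $\|C\|_{\op}\le1$, then $\MM(CK)\lesssim\MM(K)$. If moreover $0\in K$, then $\MM(K_s)\lesssim\MM(K)$.
\end{lemma}

\begin{proof}
Assume $\MM(CK)>0$. By (E1) there are $\eta>0$ and a finite set $S\subset K$ with
\[
\MM(CK)\lesssim\eta^2\le\log|S|,
\]
such that the points $Cx$, $x\in S$, are $\eta/c$-separated and lie in a ball of radius $\eta$.

Put $L=\conv S$, $\delta=1/(8c)$ and $\varepsilon=\eta/(2c)$. The sets $(1-\delta)x+\delta L$, for $x\in S$, are contained in $L$. Applying $C$ shows that their mutual distances are at least $(1-\delta)\eta/c-2\delta\eta>\varepsilon$. Hence the packing numbers of $L$ satisfy
\[
M(\varepsilon,L)\ge|S|\,M(\varepsilon,\delta L)=|S|\,M(4\eta,L).
\]
A maximal $4\eta$-packing is a covering. So some ball of radius $4\eta$, centered at a point $\nu\in L$, contains $|S|$ points of $L$ that are $\varepsilon$-separated. Contract these points towards $\nu$ by a factor $8$. We obtain $|S|$ points of $K$ that are $\eta/(16c)$-separated and lie within $\eta/2$ of $\nu$.

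Their Kullback--Leibler divergences from $N(\nu,I)$ are at most $\eta^2/8\le\frac18\log|S|$. If $|S|\ge4$, Fano's inequality gives $\MM(K)\gtrsim\eta^2$. If $|S|\in\{2,3\}$, then $\eta\lesssim1$, and \eqref{eq:basic} gives the same bound.

For the last claim, note that $K_s\subseteq K-K=\sqrt2\,C(K\times K)$ with $C(x,y)=(x-y)/\sqrt2$. Now use \eqref{eq:basic} and $\MM(K\times K)\le2\MM(K)$.
\end{proof}

If $G$ is Gaussian with covariance $\Sigma$ and arbitrary mean, then $\EE|G|^2\ge\tr\Sigma$ and $\EE|G|^4\le3(\EE|G|^2)^2$. The Paley--Zygmund inequality therefore gives
\begin{equation}\label{eq:pz}
\PP\bigl(|G|^2\ge\tfrac12\tr\Sigma\bigr)\ge\tfrac1{12}.
\end{equation}

\begin{lemma}\label{lem:prior}
If $W\succeq0$ and $\EE\rho_{K_s}^2(W^{1/2}g)\le\beta$ with $\beta\ge1$, then $m(W)\lesssim\beta\,\MM(K)$. In particular,
\[
m(W)\lesssim\kappa T_2(K)^2\,\MM(K)\qquad\text{for all }W\in\cW_\kappa .
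\]
\end{lemma}

\begin{proof}
Take the prior $\theta\sim N(0,\Gamma)$ with $\Gamma=W/(24\beta)$. By Markov's inequality, $\PP(\theta\notin K_s)\le1/24$. Given $\theta+g'$, the posterior is Gaussian with covariance $\Sigma=\Gamma(I+\Gamma)^{-1}$, and $\tr\Sigma\ge m(W)/(24\beta)$.

By \eqref{eq:pz}, every estimator $\hat\theta$ satisfies
\[
\PP\bigl(\theta\in K_s,\ |\hat\theta-\theta|^2\ge\tfrac12\tr\Sigma\bigr)\ge\tfrac1{12}-\tfrac1{24}.
\]
Thus $\MM(K_s)\ge\tr\Sigma/48$, and Lemma \ref{lem:contraction} gives the first claim. The second follows from \eqref{eq:gtype}.
\end{proof}

The next bound does not involve the type; compare \cite[Lemma 5]{zhang26}.

\begin{lemma}\label{lem:notype}
Let $W\in\cW_\kappa$ and suppose that $m=m(W)>8$. Then
\[
m\lesssim\kappa\MM(K)+\frac{\kappa\,\MM(K)^2}{\log m}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $W=(\kappa/N)\sum_{j\le N}x_jx_j\T$ with $x_j\in K$. Put $H=(I+W)^{-1}$, and let $L$ be the matrix with columns $H^{1/2}x_j$. Then $LL\T=(N/\kappa)WH$, so $\|L\|_F^2=Nm/\kappa$ and $\|L\|_{\op}^2\le N/\kappa$.

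By restricted invertibility (E3) there is a set $J$ of $M=\lfloor m/4\rfloor$ indices such that, for all $a\in\RR^J$,
\[
\Bigl|\sum_{j\in J}a_jx_j\Bigr|\ge\Bigl|\sum_{j\in J}a_jH^{1/2}x_j\Bigr|\ge D|a|,\qquad D:=\sqrt{m/(4\kappa)}.
\]
Let $C$ be the orthogonal projection onto the span of these $x_j$, followed by the map $\sum_ja_jx_j\mapsto Da$. This is a contraction, and $CK_s\supseteq DB_1^M$. Since $D\le\sqrt{2M}\le M$, Lemma \ref{lem:contraction} and (E4) give
\[
\MM(K)\gtrsim\MM(DB_1^M)\gtrsim\min\{D^2,\,D\sqrt{\log m}\}.
\]
Solving for $m=4\kappa D^2$ finishes the proof.
\end{proof}

When $\MM(K)$ is large, least squares does better than the linear estimator. We bound its risk by an argument of van Trees type \cite{gill}.

\begin{lemma}\label{lem:lse}
For all $\mu\in K$, we have $\EE|\Pi_KY-\mu|^2\lesssim\sqrt{n\,\MM(K)}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:vt}
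\EE\langle g,\Pi_K(\mu+g)-\mu\rangle\le\sqrt{2n\,\MM(K)}.
\end{equation}
The map $x(u)=\Pi_K(\mu+u)$ is $1$-Lipschitz, so its Jacobian $J(u)$ exists almost everywhere and has norm at most one. Put $Z=x(g)+g'$. The pair $(g,Z)$ has density $p(u,z)=\phi(u)\phi(z-x(u))$, where $\phi$ is the standard Gaussian density. Its score is
\[
S:=-\nabla_u\log p(g,Z)=g-J(g)\T g'.
\]
Since $\int\nabla_up(u,z)\,du=0$, we have $\EE[S\mid Z]=0$. Also $\EE|S|^2\le2n$, and $\EE\langle S,x(g)\rangle$ equals the left side of \eqref{eq:vt}. For any estimator $f$ with values in $K$, it follows that
\[
\EE\langle S,x(g)\rangle=\EE\langle S,x(g)-f(Z)\rangle\le\sqrt{2n}\,\Bigl(\sup_{\nu\in K}\EE|f(\nu+g')-\nu|^2\Bigr)^{1/2}.
\]
Taking the infimum over $f$ proves \eqref{eq:vt}.

Now consider the convex function
\[
F(u)=\max_{y\in K}\bigl\{\langle u,y-\mu\rangle-\tfrac12|y-\mu|^2\bigr\}.
\]
The maximum is attained at $x(u)$, and the projection inequality gives $|x(u)-\mu|^2\le\langle u,x(u)-\mu\rangle$. Hence
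\[
\tfrac12|x(u)-\mu|^2\le F(u)\le\langle u,x(u)-\mu\rangle .
\]
Let $c_0$ be the constant in the comparison theorem (E2). Using \eqref{eq:vt} at noise level $c_0$, and then \eqref{eq:basic}, we get
\[
\EE|\Pi_KY-\mu|^2\le2\EE F(c_0g)\le2c_0\sqrt{2n\MM(K,c_0)}\le2c_0^2\sqrt{2n\MM(K)}.\qedhere
\]
\end{proof}

We can now combine the two estimators without knowing which is better.

\medskip\noindent\textbf{Algorithm 2 (estimation).}
\begin{enumerate}
\item Run Algorithm 1 to obtain $H$ and $m$.
\item Let $\mathcal B$ be the Euclidean ball with center $(I-H)Y$ and radius $b=2\sqrt{m+1}+c_0\sqrt m$.
\item Return $\hat\mu=\Pi_K\Pi_{\mathcal B}\Pi_KY$. Each $\Pi_K$ is computed by (E5) as a point of $K$ within distance $r\wedge1$ of the exact projection.
\end{enumerate}

\begin{proposition}\label{prop:risk}
With a $\cW$-oracle, Algorithm 2 satisfies
\[
\sup_{\mu\in K}\EE|\hat\mu-\mu|^2\lesssim\MM(K)+\min\Bigl\{\sup_{W\in\cW}m(W),\ \sqrt{n\MM(K)}\Bigr\}.
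\]
\end{proposition}

\begin{proof}
Since $\hat\mu\in K$, the claim follows from \eqref{eq:basic} if $\diam(K)\le1$. So assume $\diam(K)>1$, in which case $\MM(K)\gtrsim1$. Projections are $1$-Lipschitz, so computing them inexactly adds at most $2$ to the error. The last projection does not increase the error. It therefore suffices to study $\nu=\Pi_{\mathcal B}\Pi_KY$.

Put $\mu'=\Pi_{\mathcal B}\mu$. Then
\[
|\nu-\mu'|\le\min\{2b,\,|\Pi_KY-\mu|\}.
\]
By \eqref{eq:ellipsoid} and $H\preceq I$ we have $|H\mu|\le2\sqrt{m+1}$. Therefore
\[
|\mu'-\mu|=\bigl(|(I-H)Y-\mu|-b\bigr)_+\le\bigl(|(I-H)\xi|-c_0\sqrt m\bigr)_+ .
\]
The square of the right side is convex in $\xi$. Moreover $\EE|(I-H)g|\le\|I-H\|_F\le\sqrt m$. By (E2) and the Gaussian Poincar\'e inequality,
\[
\EE|\mu'-\mu|^2\le c_0^2\operatorname{Var}|(I-H)g|\le c_0^2 .
\]
Since $b^2\lesssim m+1$, Lemma \ref{lem:lse} completes the proof.
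\end{proof}

The main upper bound follows.

\begin{theorem}\label{thm:main}
Let $K\subset\RR^n$, $n\ge2$, be a convex body with $rB_2\subseteq K\subseteq RB_2$. Suppose that we have oracles for $\rho_K$ and for $\kappa$-approximate QFM over $K$, and that the noise satisfies \eqref{eq:noise}. There is an estimator such that
\[
\sup_{\mu\in K}\EE|\hat\mu-\mu|^2\lesssim\Upsilon\bigl(n,\kappa,T_2(K)\bigr)\,\MM(K,\sigma).
\]
It runs in time polynomial in $n$, $\log(R/r)$ and the encoding length of the input. It makes $O(n\log(nR/r))$ QFM calls, and it does not need to know $T_2(K)$.
\end{theorem}

\begin{proof}
If $\sigma\ge R$, return $0$. If $\sigma\le r/\sqrt n$, return $Y$. These choices are minimax up to constants, by \eqref{eq:basic} and because in the second case $K$ contains the cube $[-\sigma,\sigma]^n$.

Otherwise rescale to $\sigma=1$ and put $k=\MM(K)$. If $\kappa>\sqrt n$, return $\Pi_KY$, computed as in Algorithm 2. If $\kappa\le\sqrt n$, run Algorithm 2 with the $\cW_\kappa$-oracle. After rescaling, $w\le\kappa R^2\le n^{3/2}(R/r)^2$, so Lemma \ref{lem:design} and (E5) give the running time.

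The output lies in $K$, so we may again assume $\diam(K)>1$ and $k\gtrsim1$. Then $\sqrt{nk}\lesssim\sqrt n\,k$. This settles the case $\kappa>\sqrt n$ and gives the third term of \eqref{eq:ups}. Lemma \ref{lem:prior} gives the first term.

For the second term, let $m=m(W)$ with $W\in\cW_\kappa$. If $m\le8\vee n^{1/4}$, then $m\lesssim(n/\log n)^{1/3}k$. Otherwise $\log m\gtrsim\log n$, and Lemma \ref{lem:notype} shows that $m\lesssim\kappa k$ or $m\lesssim\kappa k^2/\log n$. In the last case,
\[
\min\{m,\sqrt{nk}\}\le m^{1/3}(nk)^{1/3}\lesssim\Bigl(\frac{\kappa n}{\log n}\Bigr)^{1/3}k .
\]
Proposition \ref{prop:risk} now gives the result.
\end{proof}

\begin{remark}[Randomized oracles]
As in \cite{ney25}, we may allow an oracle that always returns a point of $K$ but misses its guarantee with probability $\delta$. The number of calls $N$ and the bounds on $m$ are unaffected. Failures add at most $4R^2N\delta$ to the risk. So $\delta=(r\wedge\sigma)^2/(R^2N)$ suffices, and $\log(1/\delta)$ is polynomially bounded.
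\end{remark}

\section{Quadratic Form Maximization}\label{sec:qfm}

For the families studied in \cite{ney25}, it is better to use a convex relaxation directly as $\cW$ than to round it to a point of $K$.

A norm on $\RR^{n_A}$ is \emph{sign-invariant} if it is unchanged by sign changes of the coordinates. It is \emph{symmetric} if it is also permutation-invariant. A sign-invariant norm is \emph{exactly 2-convex} if $\{d\ge0:\|\sqrt d\|\le1\}$ is convex, and its unit ball is then a QCO set. In this section, squares, square roots and products $\circ$ of vectors are taken entrywise.

\begin{theorem}\label{thm:classes}
Let $\|\cdot\|$ be a sign-invariant norm on $\RR^{n_A}$ with type-2 constant $T$ and an evaluation oracle. Let $K=\{x\in\RR^n:\|Ax\|\le1\}$ be well-balanced, with $A$ given. Under \eqref{eq:noise}, there is a polynomial-time estimator with risk $\lesssim\Upsilon\,\MM(K,\sigma)$, where
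\begin{enumerate}
\item[(a)] $\Upsilon=T^2$ if the norm is exactly 2-convex;
\item[(b)] $\Upsilon=T^4$ if the norm is symmetric;
\item[(c)] $\Upsilon=1$ if the norm is exactly 2-convex and $A=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Reduce to $\sigma=1$ as before. Suppose that $\cQ\subset\RR_+^{n_A}$ is compact and convex, contains $y^2$ whenever $\|y\|\le1$, and satisfies $\|\sqrt d\|\le\alpha$ for all $d\in\cQ$. Put
\[
\cW=\{W\succeq0:\diag(AWA\T)\in\cQ\}.
\]
This convex set contains $xx\T$ for every $x\in K$.

Fix $W\in\cW$ and write $AWA\T=\diag(\sqrt d)\,C\diag(\sqrt d)$, with $d\in\cQ$ and $C$ a correlation matrix. Let $G\sim N(0,C)$ and $y=\sqrt d\circ\operatorname{sign}(G)$, so that $\|y\|\le\alpha$. As in \cite{nesterov}, the covariance of $\operatorname{sign}(G)$ is $\frac2\pi\arcsin[C]$. This dominates $\frac2\pi C$, by the power series of $\arcsin$ and the Schur product theorem. Thus $AWA\T\preceq\frac\pi2\EE yy\T$. Gaussian averages of a convex function increase with the covariance, so \eqref{eq:gtype}, applied to the norm $\|\cdot\|$, gives
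\begin{equation}\label{eq:beta}
\EE\rho_K^2(W^{1/2}g)\le\beta:=\tfrac\pi2\alpha^2T^2 .
\end{equation}
In particular,
\[
\{W\succeq0:\tr W\le r^2\}\subseteq\cW\subseteq\{W\succeq0:\tr W\le\beta R^2\}.
\]
Given weak membership for $\cQ$, we can therefore use (E5) to maximize $\tr(XW)$ over $\cW$ within a factor $2$. Doubling the answer yields a $2\cW$-oracle. By Lemma \ref{lem:prior} and Proposition \ref{prop:risk}, the risk is $\lesssim\alpha^2T^2\MM(K)$.

(a) Take $\cQ=\{d\ge0:\|\sqrt d\|\le1\}$ and $\alpha=1$.

(b) We use a dyadic net of symmetric shapes, as in \cite{annrw}. Let $z\ge0$ be nonincreasing with $z_1=1$. Let $y_i$ be the least power of two that is at least $z_{2^{\lfloor\log_2i\rfloor}}\vee n_A^{-1}$. Then
\[
z_i\le y_i\le2z_{\lceil i/2\rceil}+2/n_A,\qquad\text{so}\qquad\|y\|\le4\|z\|+2\|e_1\|\le6\|z\|.
\]
The vector $y$ is determined by a nonincreasing sequence of length $\ell+1$ with $\ell+1$ possible values, where $\ell=\lfloor\log_2n_A\rfloor$. There are at most $2n_A^2$ such shapes. Normalize each of them to have norm $6$. Let $\cQ$ be the convex hull of all $d\geq 0$ that are dominated by a permutation of the square of a normalized shape.

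Then $\cQ$ contains $z^2$ whenever $\|z\|\le1$. Linear optimization over $\cQ$ reduces to sorting, so weak membership is available by (E5). If $d\in\cQ$, averaging over signs shows that $\diag(d)\in\conv\{yy\T:\|y\|\le6\}$. Jensen's inequality and \eqref{eq:gtype} give
\[
\tfrac2\pi\|\sqrt d\|^2\le\EE\|\sqrt d\circ g\|^2\le36T^2 .
\]
Hence we may take $\alpha\lesssim T$.

(c) Take $\cW$ as in (a). If $W\in\cW$, its diagonal is $z^2$ for some $z\in K$. The function $m$ is concave and invariant under conjugation by sign matrices. Therefore
\[
m(2W)\le2m(W)\le2\sum_i\frac{z_i^2}{1+z_i^2}\lesssim\MM(K).
\]
The last step uses (E4) for the hyperrectangle with corner $z$, which lies in $K$. Now apply Proposition \ref{prop:risk}.
\end{proof}

In (a) we always have $T^2\lesssim\log n_A$ \cite[Section 6]{ney25}. For ellitopes, logarithmic factors were already obtained in \cite{jn1,jn2}; the bound $T^2$ is dimension-free. The statistical content of (c) is the theorem of \cite{dlm}.

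\section{Computational Lower Bounds}\label{sec:lower}

\subsection{The oracle model}

We take $\sigma=1$ and Gaussian noise. An algorithm sees $Y$, may be randomized, and may choose its queries adaptively as functions of $Y$. We restrict only the number of queries, not the computation between them.

For $\varepsilon,\tau\ge1$, $D=\tau\varepsilon$ and $\theta\in\RR^n$, define
\[
K_0=\conv(\varepsilon B_2\cup DB_1),\qquad K_\theta=\conv(K_0\cup\{\pm\theta\}).
\]
The cross-polytope $DB_1$ will keep the QFM oracle from revealing $\theta$, and the ball $\varepsilon B_2$ will keep $Y$ from helping to find it.

\begin{lemma}\label{lem:bodies}
We have $T_2(K_0)\le\tau$ and $T_2(K_\theta)\le\sqrt2\,\tau$. Moreover $\MM(K_\theta)\lesssim\varepsilon^2+D\sqrt{\log n}$, and $\MM(K_\theta)\le1+\varepsilon^2$ if $\tau=1$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the ellipsoid with semi-axis $\varepsilon\vee|\theta|$ along $\theta$ and $\varepsilon$ in the orthogonal directions. Then $\mathcal E/\sqrt2\subseteq K_\theta\subseteq\tau\mathcal E$, and also $\varepsilon B_2\subseteq K_0\subseteq\tau\varepsilon B_2$. Ellipsoids have type-2 constant one, so the first two claims follow.

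Let $P$ be the projection onto $\theta^\perp$. If $\tau=1$, the estimator $(I-P)Y$ has risk at most $1+\varepsilon^2$. In general use $(I-P)Y+\Pi_F(PY)$, where $F=P(DB_1)$. Every $\mu\in K_\theta$ satisfies $|P\mu-v|\le\varepsilon$ for some $v\in F$. Hence
\[
|\Pi_F(PY)-P\mu|\le2\varepsilon+|\Pi_F(v+Pg)-v| .
\]
By the projection inequality,
\[
\EE|\Pi_F(v+Pg)-v|^2\le\EE\max_{x\in F}\langle g,x\rangle\le D\sqrt{2\log(2n)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $\kappa\in[1,\infty]$, $T\ge\sqrt2$ and $\Upsilon=\Upsilon(n,\kappa,T)$. Consider any algorithm that makes at most $\exp(n/(16\Upsilon))$ gauge and QFM queries. This budget is at least $\exp(\sqrt n/16)$. There are an origin-symmetric convex body $K$ with
\[
B_2\subseteq K\subseteq\sqrt nB_2,\qquad T_2(K)\le T,
\]
a deterministic $\kappa$-approximate QFM oracle for $K$, and $\mu\in K$, such that
\[
\EE|\hat\mu-\mu|^2\gtrsim\Upsilon\,\MM(K).
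\]
If $\kappa\ge128$, this remains true when the algorithm may also query $\kappa$-approximate QFM oracles for all the sets $K\cap tB_2$, $t>0$.
\end{theorem}

\begin{proof}
For bounded $n$ the claim is trivial with $K=B_2$, since $\Upsilon\le\sqrt n$. We assume that $n$ exceeds a large absolute constant.

\medskip\noindent\textbf{Step 1: Parameters.}
If $\kappa\ge\sqrt{n/\log n}$, take $\tau=\varepsilon=1$ and $\Lambda=\kappa\wedge\sqrt n$. Otherwise take
\[
\tau=\frac T{\sqrt2}\wedge\Bigl(\frac n{\kappa^2\log n}\Bigr)^{1/6},\qquad\varepsilon=\tau\sqrt{\log n},\qquad\Lambda=\kappa\tau^2 .
\]
In the second case $\Lambda=(\kappa T^2/2)\wedge(\kappa n/\log n)^{1/3}$. In both cases $\tau,\varepsilon,\Lambda\geq1$, and
\begin{equation}\label{eq:params}
\Lambda\le\Upsilon\le2\Lambda,\qquad\Lambda\le\kappa\tau^2,\qquad D\le\Lambda\varepsilon\le\sqrt n .
\end{equation}
By Lemma \ref{lem:bodies}, every $\theta$ satisfies $T_2(K_\theta)\le T$ and $\MM(K_\theta)\lesssim\varepsilon^2$.

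Draw $\theta\sim N(0,s^2I)$ with $s^2=\Lambda\varepsilon^2/(16n)$. The instance is $K=K_\theta$ and $\mu=\theta$. By \eqref{eq:params},
\[
s\le\tfrac14,\qquad s^2\le\frac{\kappa D^2}{16n}.
\]
The QFM oracle of $K_\theta$ returns a fixed exact maximizer over $K_0$ whenever this is a valid answer. Otherwise it returns an exact maximizer over $K_\theta$. The localized oracles are defined in the same way.

With $a=s^2/(1+s^2)$, the posterior has the representation
\[
\theta=aY+\sqrt a\,g',\qquad g'\text{ independent of }Y.
\]
Since $\tau\le n^{1/6}$, the event
\[
E=\bigl\{|Y|\le2\sqrt n,\ \ ns^2/2\le|\theta|^2\le n,\ \ \tau\|\theta\|_\infty\le|\theta|\bigr\}
\]
has probability tending to one as $n\to\infty$, uniformly in the parameters. On $E$ we have $B_2\subseteq K_\theta\subseteq\sqrt nB_2$ and
\[
a|Y|\le\frac{\Lambda\varepsilon^2}{8\sqrt n}\le\frac\varepsilon8 .
\]

\medskip\noindent\textbf{Step 2: A reference run.}
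Run the algorithm on $Y$, answering all queries according to $K_0$. Its queries and its output $\hat\mu_0$ depend only on $Y$ and its internal randomness, so they are independent of $g'$.

Attach a psd matrix $X$ to each query. For a QFM query, take the queried matrix. For a gauge query at $x$, take $X=uu\T$, where $u$ lies in the polar body $K_0^\circ$ and $\langle u,x\rangle=\rho_{K_0}(x)$. By Gaussian concentration,
\[
|X^{1/2}g'|\le\sqrt{\tr X}+\frac\varepsilon{8s}\|X\|_{\op}^{1/2}
\]
except with probability $\exp(-\varepsilon^2/(128s^2))=\exp(-n/(8\Lambda))$. A union bound over the queries costs at most $\exp(-n/(16\Lambda))\le\exp(-\sqrt n/16)$. So, with probability at least $23/24$, the event $E$ holds and every attached matrix satisfies
\begin{equation}\label{eq:hide}
|X^{1/2}\theta|\le\frac\varepsilon4\|X\|_{\op}^{1/2}+s\sqrt{\tr X}.
\end{equation}

\medskip\noindent\textbf{Step 3: The reference answers are valid for $K_\theta$.}
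Work on the event just described. For a gauge query, $|u|\le1/\varepsilon$, so \eqref{eq:hide} gives $|\langle u,\theta\rangle|\le1/2$. Hence $u\in K_\theta^\circ$, and
\[
\rho_{K_0}(x)\ge\rho_{K_\theta}(x)\ge\langle u,x\rangle=\rho_{K_0}(x).
\]

For a QFM query, we have
\[
Q_{K_0}(X)\ge\max\{\varepsilon^2\|X\|_{\op},\ D^2\tr X/n\}.
\]
Thus \eqref{eq:hide} gives $\theta\T X\theta\le\kappa Q_{K_0}(X)$. Since $Q_{K_\theta}(X)=Q_{K_0}(X)\vee\theta\T X\theta$, the reference answer is valid.

Finally, let $\kappa\ge128$ and consider a query to $K_\theta\cap tB_2$. If $t\le\varepsilon$, this set equals $K_0\cap tB_2$. If $t>\varepsilon$, put
\[
Q:=Q_{K_0\cap tB_2}(X)\ge\max\{\varepsilon^2\|X\|_{\op},\ (t\wedge D)^2\tr X/n\}.
\]
Write a point $x\in K_\theta\cap tB_2$ as $x_0+\lambda\theta$, with $x_0\in K_0$ and $|\lambda|\le1$. On $E$ we have $|\langle x_0,\theta\rangle|\le\varepsilon|\theta|$. Therefore $|\lambda\theta|\le t+\varepsilon\le2t$ and $|x_0|\le3t$. It follows that $|X^{1/2}x_0|\le3\sqrt Q$, and that
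\[
\lambda^2s^2\le\frac1n\min\Bigl\{\frac{\kappa D^2}{16},\,8t^2\Bigr\}\le\frac{\kappa(t\wedge D)^2}{16n}.
\]
By \eqref{eq:hide}, $|X^{1/2}x|\le(3+\frac14+\frac14\sqrt\kappa)\sqrt Q\le\sqrt{\kappa Q}$. So this reference answer is valid too.

\medskip\noindent\textbf{Step 4: The error.}
By induction over the queries, the true run and the reference run coincide on the event of Step 2. By \eqref{eq:pz}, applied conditionally on $Y$ and the internal randomness,
\[
|\hat\mu_0-\theta|^2\ge\frac{an}2\ge\frac{\Lambda\varepsilon^2}{64}
\]
with probability at least $1/12$. Thus, with probability at least $1/24$, we have $|\theta|\le\sqrt n$ and the true squared error is at least $\Lambda\varepsilon^2/64$. Some fixed $\theta$ with $|\theta|\le\sqrt n$ therefore has risk $\gtrsim\Lambda\varepsilon^2\gtrsim\Upsilon\,\MM(K_\theta)$.
\end{proof}

The last assertion of the theorem shows that, for polylogarithmic $\overline\kappa$ and $T$, the factor $\overline\kappa T^2$ cannot be lowered in general even with the localized oracles of \cite{ney25}.

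\subsection{Explicit bodies}

The obstruction does not disappear when the algorithm is given the program that computes the gauge.

\begin{theorem}\label{thm:eth}
Assume the randomized exponential time hypothesis. There is a family of origin-symmetric bodies $K_\varphi\subset\RR^n$, described by strings $\varphi$ of length polynomial in $n$, with the following properties.
\begin{enumerate}
\item $B_2\subseteq K_\varphi\subseteq nB_2$ and $T_2(K_\varphi)\le\sqrt2$.
\item The gauge can be computed from $\varphi$ to accuracy $\delta$ in time polynomial in $n$, $\log(1/\delta)$ and the length of the query.
\item No randomized polynomial-time estimator with input $(\varphi,Y)$ has risk at most $n^{1/10}\MM(K_\varphi)$ for all $\varphi$ and all $\mu\in K_\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi$ be a 3-CNF formula on $N$ variables with at most one satisfying assignment. Put $L=\lceil N^{1/3}\rceil$, choose a prime $p\in(64NL^6,128NL^6]$, and let $n=p^2\asymp N^6$. Index the coordinates by $\mathbb F_p^2$. For $w\in\{0,1\}^N$, let $f_w$ be the polynomial over $\mathbb F_p$ with coefficient vector $w$. Define the unit vector
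\[
x_w=p^{-1/2}\sum_{j\in\mathbb F_p}e_{(j,f_w(j))},
\]
and the body
\[
K_\varphi=\conv\bigl(B_2\cup\{\pm Lx_w:w\text{ satisfies }\varphi\}\bigr).
\]
Lemma \ref{lem:bodies} gives the first property, and also $\MM(K_\varphi)\le2$.

Given a unit vector $u$, we can list in polynomial time all $w$ with $\langle u,x_w\rangle\ge1/L$. Indeed, the set $G=\{i:u_i\ge1/(2L\sqrt p)\}$ has at most $4L^2p$ elements. Coordinates outside $G$ contribute at most $1/(2L)$ to the inner product. By Cauchy--Schwarz, the graph of $f_w$ must meet $G$ in at least $p/(4L^2)>\sqrt{N|G|}$ points. So (E6) applies.

Applying this procedure to $\pm u$ and testing the candidates against $\varphi$ solves linear optimization over $K_\varphi$. The second property follows from (E5) and bisection.

Suppose that an estimator violating the third property exists, and that $w$ satisfies $\varphi$. At $\mu=Lx_w$ its risk is at most $2n^{1/10}=o(L^2)$. For large $N$, we thus have $|\hat\mu-\mu|\le L/2$ with probability at least $1/2$. On this event $\langle\hat\mu/|\hat\mu|,x_w\rangle\ge1/3\geq1/L$, and the listing procedure finds $w$.

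The likelihood ratio of $N(\mu,I)$ with respect to $N(0,I)$ has second moment $e^{L^2}$. By Cauchy--Schwarz, the same procedure fed with \emph{pure noise} finds $w$ with probability at least $e^{-L^2}/4$. The estimator reads only polynomially many bits of the noise, and these can be sampled with error $o(e^{-L^2})$. Repeating $O(e^{L^2})$ times decides $\varphi$ in time $\exp(O(N^{2/3}))$. This contradicts (E7).
\end{proof}

\section{Some Remarks on Projection Estimators}\label{sec:remarks}

Let $d_j(K)=\inf_P\sup_{\mu\in K}|\mu-P\mu|$ be the Kolmogorov width, where $P$ ranges over orthogonal projections of rank $j$. The best estimator of the form $PY$ has worst-case Gaussian risk $\min_j\{j\sigma^2+d_j(K)^2\}$. Remark 2.3 of \cite{ney25} bounds the ratio of this quantity to the minimax risk by a multiple of $T_2(K)^2+\log(\diam(K)/\eta^\star)$. It conjectures that a polynomial in $T_2(K)$ suffices.

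\begin{theorem}\label{thm:width}
For every convex body $K$ with $0$ in its interior and every $\sigma>0$,
\[
\min_{0\le j\le n}\{j\sigma^2+d_j(K)^2\}\lesssim T_2(K)^2\,\MM(K,\sigma).
\]
If $K$ is well-balanced and has a $\kappa$-approximate QFM oracle, then a projection with risk $\lesssim\kappa T_2(K)^2\MM(K,\sigma)$ can be found in polynomial time.

Conversely, for every $T\ge1$ there is a symmetric body $K$ with $T_2(K)\le T$ on which every linear estimator has worst-case risk $\gtrsim T^2\MM(K)$ at $\sigma=1$.
\end{theorem}

\begin{proof}
Rescale to $\sigma=1$ and run Algorithm 1 with the $\cW_\kappa$-oracle. For the existence statement use exact maximizers, so that $\kappa=1$. (For the running time, take $P=I$ if $\sigma\le r/\sqrt n$.) Let $P$ project onto the eigenvectors of $W$ whose eigenvalues are at least one. Then $\operatorname{rank}P\le2m$ and $I-P\preceq2H$. By \eqref{eq:ellipsoid}, the risk of $PY$ is at most
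\[
2m+\min\{8(m+1),\ \diam(K)^2\}\lesssim m+\MM(K).
\]
Lemma \ref{lem:prior} gives both upper bounds.

For the converse, take $K_0$ with $\tau=T$ and $\varepsilon=T\sqrt{\log n}$, where $n$ is so large that $n\ge D^2$. By Lemma \ref{lem:bodies}, $T_2(K_0)\le T$ and $\MM(K_0)\lesssim\varepsilon^2$. The risk of a linear estimator $AY$, averaged over $\mu=De_1,\dots,De_n$, equals
\[
\frac{D^2}n\|I-A\|_F^2+\|A\|_F^2\ge\frac{D^2}{1+D^2/n}\ge\frac{T^2\varepsilon^2}2.\qedhere
\]
\end{proof}

The upper bounds use only that the noise is centered with covariance at most $\sigma^2I$. For the sets $\{x:\|Ax\|_p\le1\}$ with $p\ge2$, they give the factor $p\wedge\log n_A$. This includes the logarithmic bound for truncated series estimators conjectured in \cite{jz}.

\section{Discussion}\label{sec:disc}

Theorems \ref{thm:main} and \ref{thm:lower} determine, up to an absolute constant, the worst-case statistical cost of accessing a convex body through gauge and QFM oracles. Several questions remain.

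The lower bound requires $T\ge\sqrt2$. Some restriction is necessary, since an ellipsoid is determined by $O(n^2)$ exact gauge evaluations. We do not know what happens for $1<T<\sqrt2$. For explicit bodies there is a gap between the exponent $1/10$ in Theorem \ref{thm:eth} and the exponent $1/2$ attained by least squares. We also do not know whether $T^4$ can be replaced by $T^2$ in Theorem \ref{thm:classes}(b).

Finally, we have assumed that $\sigma$ is known, and we have not treated the robust and random-design models of \cite{ney25}. The enclosing ellipsoid \eqref{eq:ellipsoid} is computed before any data are seen, so it may be useful in those settings as well.

\appendix
\section{External results used in the proofs}

\begin{enumerate}
\item[(E1)] \emph{The minimax rate} \cite{ney23}. Let $M(\eta,L)$ be the largest size of a subset of $L$ with pairwise distances greater than $\eta$. For a sufficiently large absolute constant $c$, put
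\[
M^{\rm loc}_K(\eta)=\sup_{\nu\in K}M\bigl(\eta/c,K\cap(\nu+\eta B_2)\bigr),\qquad
\eta^\star=\sup\{\eta:\eta^2/\sigma^2\le\log M_K^{\rm loc}(\eta)\}.
\]
For every compact convex $K$, we have $\MM(K,\sigma)\asymp\eta^{\star2}$.

\item[(E2)] \emph{Sub-Gaussian comparison} \cite[Theorem 1.1]{vh}. There is an absolute constant $c_0\ge1$ such that \eqref{eq:noise} implies $\EE F(\xi)\le\EE F(c_0\sigma g)$ for every convex $F:\RR^n\to\RR$.

\item[(E3)] \emph{Restricted invertibility} \cite{ss}. Let $L\neq0$ be a matrix with $N$ columns. There is a set $J$ of at least $\lfloor\|L\|_F^2/(4\|L\|_{\op}^2)\rfloor$ columns such that $|La|^2\ge\|L\|_F^2|a|^2/(4N)$ for every $a$ supported on $J$.

\item[(E4)] \emph{Two classical risks.} For $0<D\le M$,
\[
\MM(DB_1^M)\asymp\min\{D^2,\,D\sqrt{\log(eM/D)}\};
\]
see \cite{dj} and \cite[Chapter 11]{johnstone}. For hyperrectangles, $\MM(\prod_i[-z_i,z_i])\asymp\sum_i(z_i^2\wedge1)$ \cite{dlm}.

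\item[(E5)] \emph{Convex optimization} \cite{gls}, \cite[Theorem 2.5.9]{dadush}. For a convex body with known inner and outer balls, weak membership and weak linear optimization are polynomial-time equivalent. Given either, one can find a point of the body that minimizes a Lipschitz convex function to additive accuracy $\epsilon$, in time polynomial in the input length and $\log(1/\epsilon)$. In particular, if $0\in K$, minimizing $|z-\cdot|$ to accuracy $\omega^2/(\omega+2|z|)$ gives a point of $K$ within $\omega$ of $\Pi_Kz$.

\item[(E6)] \emph{List decoding} \cite{gs}. Given $G\subseteq\mathbb F_p^2$, all polynomials of degree at most $N$ whose graphs meet $G$ in more than $\sqrt{N|G|}$ points can be listed in time polynomial in $p$ and $N$.

\item[(E7)] \emph{Unique satisfiability} \cite{cikp}. The randomized exponential time hypothesis states that, for some $\delta>0$, 3-SAT on $N$ variables has no bounded-error algorithm running in time $O(2^{\delta N})$. It implies the same statement for formulas promised to have at most one satisfying assignment.
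\end{enumerate}

\end{document}
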